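# Gauss diagram cocycles and the Vassiliev filtration in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a cohomology class of the space of long knots in ℝ³ has Vassiliev order at most d if and only if it has a representative that is polynomial of degree at most d in the crossing data. This holds in every cohomological degree and over every commutative ring. It implies Mortier's conjecture that his combinatorial classes are of finite type. It also identifies the integral Teiblum–Turchin class and proves Zhang's conjectured bases in order at most 4. We show that Mortier's formulas need correction terms in high degree. Over ℚ these terms always exist, even when two of his three farness hypotheses are dropped.

## 1. Introduction

### Previous results

Vassiliev [V1] filtered the cohomology of the space of long knots by *order*. In degree 0, Birman and Lin [BL] characterised order by crossing changes. In higher degree, Vassiliev [V2] developed a calculus for finding formulas for individual classes.

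Mortier [M1] defined a finite complex $(\tilde{\mathcal A}^*_d,\tilde\delta)$ of tree diagrams with $d$ arrows. To $\alpha\in\tilde{\mathcal A}^i_d$ he attached an $i$-cochain $\{\alpha,\cdot\}$, which counts subdiagrams in families of knot diagrams. His main theorem asserts that this cochain defines a cohomology class if $\tilde\delta\alpha=0$ and $\alpha$ is *R-far*, meaning that it avoids three patterns called R-I, R-II and R-III. He conjectured that these classes have order at most $d$. This was known for $i=0$, and modulo 2 when $d=i+1$ or $(i,d)=(1,3)$.

The conjecture has remained open even for $i=1$:

- Zhang [Z] proved that Gauss diagram 1-cocycles give finite type invariants when evaluated on certain canonical loops. He constructed new cocycles $\beta_1,\beta_2,\beta_3$ and conjectured that they have Vassiliev order 4.
- Moriya [Mo] proved that Vassiliev's spectral sequence degenerates at $E_1$ over ℚ.
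- Mortier [M4] used Moriya's theorem and computer calculations to find Vassiliev 1-cocycles of orders 4 and 5. He notes there that the constructions of [M1, M2, Z] still lack a proved relationship with Vassiliev's classes.

### New results

A *diagram cochain* is a weighted sum of strata defined by conditions on the plane projection of a knot. It has *crossing degree at most $d$* if, for each fixed projection, the weight is a polynomial of degree at most $d$ in the over/under variables. Section 2 gives precise definitions.

**Theorem 1.** In every degree and over every commutative ring, a class has Vassiliev order at most $d$ if and only if it is represented by a diagram cocycle of crossing degree at most $d$.

**Theorem 2.** Let $d\ge1$ and $\alpha\in\tilde{\mathcal A}^i_d$, with coefficients in any commutative ring.

1. Whenever $\{\alpha,\cdot\}$ is a cocycle, its class has order at most $d$. Thus Mortier's conjecture holds for every class that his formulas define.
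2. Suppose that $\tilde\delta\alpha=0$ and that no arrow of $\alpha$ joins neighbouring leaves. No R-II or R-III condition is imposed. Then the coboundary of $\{\alpha,\cdot\}$ has crossing degree at most $d-1$. Over ℚ there is a cochain $z$ of crossing degree at most $d-1$ such that $\{\alpha,\cdot\}+z$ is a cocycle. Its class has order at most $d$ and is determined by $\alpha$ modulo order $d-1$.
3. Conversely, every class of order at most $d$ is represented by a tree diagram formula with $d$ arrows plus a cochain of crossing degree at most $d-1$. Here arrows of length zero ("stars") are allowed.

The cocycle hypothesis in (1) and the correction in (2) are both needed.

**Theorem 3.** For some $i$ and $d$ there is an R-far $\alpha\in\tilde{\mathcal A}^i_d$ with $\tilde\delta\alpha=0$ such that $\{\alpha,\cdot\}$ takes the value $\pm1$ on a null-homotopic sphere of knots.

So part 3 of the main theorem of [M1] does not hold as stated in all degrees. The cases $i\le1$, which rest on the classification of singularities of low codimension [M2], are unaffected.

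**Corollary 4.**

1. A 1-cocycle given by Gauss diagrams with a triangle and at most $d$ arrows (the triangle counting as two) has order at most $d$.
2. Mortier's cocycles $\tilde\alpha^1_3$ [M1] and $\alpha^1_3$ [M2] represent the integral Teiblum–Turchin class $v_3^1$, up to sign. Hence $v^1_3(\operatorname{rot}K)=\pm v_2(K)$ over ℤ, as Turchin conjectured [T1].
3. The 1-dimensional classes of order at most 4 have basis $\alpha_3^1,\beta_1,\beta_2$ over ℚ, and basis $\alpha_3^1,\beta_1,\beta_2,\beta_3$ over ℤ/2, as Zhang conjectured [Z].

Moriya's theorem is used only for the existence of $z$ in Theorem 2(2). We do not claim that $z$ exists over ℤ, or that it is a subdiagram count. Zhang also conjectured the converse of Corollary 4(1), which we obtain only in the range of Corollary 4(3).

## 2. Definitions

Coefficients lie in a commutative ring $R$, and $\bar H$ denotes Borel–Moore homology.

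### Knots

As in [V1, M1], we work in a large finite-dimensional approximation. Let $\mathcal H$ be the affine space of monic real polynomials of odd degree $n$, with a fixed orientation. Put $\mathcal B=\mathcal H^2$, $\Gamma=\mathcal B\times\mathcal H$ and $N=3n$. A point $f=(g,h)\in\Gamma$ consists of a plane curve $g$ and a height function $h$.

For $\psi=(s,t)$ in $\Psi=\{s\le t\}\subset\mathbb R^2$, put
$$\ell_\psi(h)=\frac{h(t)-h(s)}{t-s},$$
read as $h'(s)$ when $s=t$. Let $D(g)=\{\psi:\ell_\psi(g)=0\}$. The space of knots is
$$U=\{(g,h):\ell_\psi(h)\ne0\text{ for all }\psi\in D(g)\},$$
and $\Sigma=\Gamma\setminus U$.

The *rank* of a finite set $S\subset\Psi$ is the rank of the functionals $\ell_\psi$, $\psi\in S$, on $\mathbb R[t]$. This is Vassiliev's complexity. A set is independent exactly when its non-diagonal pairs form a forest. We use two facts.

**(P)** The projection $\{(g,\psi):\psi\in D(g)\}\to\mathcal B$ is proper, because $(t^n-s^n)/(t-s)$ is positive definite.

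**(I)** If $S$ is independent and $2|S|\le n$, then $(\ell_\psi)_{\psi\in S}:\mathcal H\to\mathbb R^S$ is onto, by Hermite interpolation.

### Order

Let $X_d$ be the set of pairs $(f,\mu)$, where $f\in\Gamma$ and $\mu$ is a nonnegative measure on $\Psi$. We require that the support of $\mu$ be finite (possibly empty) and of rank at most $d$, and that $\ell_\psi(f)=0$ for each $\psi$ in it.

The support has at most $q=\binom{d+1}2$ points, so $\mu$ is determined by its moments of order at most $2q$. By (P), and since rank at most $d$ is a closed condition on $q$-tuples, these moments realise $X_d$ as a closed semialgebraic set. There are closed inclusions $\Gamma=X_0\subset X_1\subset\cdots$, and $U$ is open in each $X_d$. Put
$$V_d^i=\bar H_{N-i}(X_d),\qquad E_d^i=\bar H_{N-i}(X_d\setminus X_{d-1}).$$
A class in $H^i(U)=\bar H_{N-i}(U)$ has **order at most $d$** if it is the restriction of an element of $V^i_d$.

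This is Vassiliev's definition. The measures of mass one form the $d$-th term $\sigma_d$ of his simplicial resolution of $\Sigma$, and $X_d$ is the open mapping cylinder of $\sigma_d\to\Gamma$. For $i>0$ our restriction map is therefore, up to sign, $\bar H_{N-i-1}(\sigma_d)\to\bar H_{N-i-1}(\Sigma)$ followed by Alexander duality. For $i=0$ the constants are added. The group $E^i_d$ is his $E_1^{-d,d+i}$.

Restriction to an affine subspace of $\Gamma$ does not increase order, since it is covered by the Gysin map on $X_d$. This applies in particular to Vassiliev's generic approximations. By [V1], the groups $V^i_d$ and $E^i_d$ stabilise under these maps, and every compact family of long knots can be deformed into $U$ for suitable, arbitrarily large $n$. A class on the whole space of long knots has order at most $d$ if its restrictions to all large approximations do.

### Crossing degree

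For a space $X$ over $\mathcal B$, write $X(g)$ for its fibre over $g$ and $X|_c$ for its part over $c\subset\mathcal B$.

If $D(g)$ is finite, $U(g)$ is the complement of a hyperplane arrangement in $\mathcal H$. For $\psi\in D(g)$, let $x_\psi$ be the indicator function of $\{\ell_\psi(h)>0\}$ on $U(g)$. Let $\operatorname{Pol}_k(g)$ be the $R$-span of the products of at most $k$ of these functions. This is the Varchenko–Gelfand filtration [VG].

A **diagram cochain** of degree $j$ is a finite sum of terms $w\cdot[U|_c]$. Here $c\subset\mathcal B$ is an oriented semialgebraic cell of codimension $j$, and $w$ is a locally constant function on $U|_c$. We regard it as a Borel–Moore chain in $U$, up to subdivision. It acts on generic compact $j$-chains by intersection, and its coboundary is its boundary $\partial$.

It has **crossing degree at most $k$** if it can be written with $w(g,\cdot)\in\operatorname{Pol}_k(g)$ throughout. Such cochains form a module $C^j_k$.

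## 3. Proof of Theorem 1

We prove the following stronger statement.

**Theorem 3.1.** Let $n\ge3d(d+1)+2i+7$. For $k\le d$ and $j\le i+1$ we have $\partial C^j_k\subset C_k^{j+1}$, and there are isomorphisms
$$H^j(C_k)\cong V^j_k,\qquad H^j(C_k/C_{k-1})\cong E^j_k .$$
They identify the natural maps from $H^j(C_k)$ to $H^j(U)$ and to $H^j(C_k/C_{k-1})$ with the restriction maps.

We first treat a single fibre.

**Lemma 3.2.** Let $D=D(g)$ be finite and $k\le d$.

(a) The Borel–Moore homology of $X_k(g)$ and of $X_k(g)\setminus X_{k-1}(g)$ is concentrated in degree $n$.

(b) Restriction to $U(g)$ maps $\bar H_n(X_k(g))$ isomorphically onto $\operatorname{Pol}_k(g)$.

(c) If $S\subset D$ has rank at most $k$, then every function of the $x_\psi$, $\psi\in S$, lies in $\operatorname{Pol}_k(g)$.

*Proof.* For $S\subset D$ put
$$X^S=\{(h,\mu)\in\mathcal H\times[0,\infty)^S:\ \mu_\psi\,\ell_\psi(h)=0\text{ for all }\psi\in S\}.$$
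Let $U^S\subset\mathcal H$ be the complement of the hyperplanes indexed by $S$. The set $X^S\setminus U^S$ is stratified by pieces $F\times[0,\infty)^a$, where $F$ is a face of the arrangement and $a\ge1$. These pieces have zero Borel–Moore homology. So $\bar H_*(X^S)=\bar H_*(U^S)$ is the module of functions on chambers, in degree $n$. The inclusion $X^S\subset X^D$ induces restriction of functions to $U^D=U(g)$.

Filter $X^D$ by the codimension of the affine subspace
$$\Lambda=\{h:\ell_\psi(h)=0\text{ for all }\psi\in\operatorname{supp}\mu\}.$$
Since $n\ge2d+2$, (I) shows that the $k$-th term is $X_k(g)$ for $k\le d$. For every $k$, the $k$-th difference is a disjoint union of sets $\Lambda\times O_J$ with $\operatorname{codim}\Lambda=k$. Here $J$ is the family of normal vectors of the hyperplanes containing $\Lambda$, and $O_J$ is the union of the cells $(0,\infty)^S$ over the subsets $S\subset J$ having the same span as $J$.

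For any finite family $J$ of vectors of rank $k$, the group $\bar H_*(O_J)$ is concentrated in degree $k$. This is a form of Folkman's theorem [F], and it follows by induction on $|J|$. If $k=0$, then $O_J$ is a point or a closed orthant. Otherwise choose a nonzero $e\in J$. The cells omitting $e$ form a closed subset, which is empty or equals $O_{J\setminus e}$ with $J\setminus e$ of rank $k$. Its complement is $(0,\infty)\times O_{J/e}$, and $J/e$ has rank $k-1$.

So every difference in the filtration of $X^D$ has homology only in degree $n$. This proves (a), and shows that $\bar H_n(X_k(g))$ injects into $\bar H_n(X^D)=\bar H_n(U(g))$.

If $S$ has rank at most $k$, then $X^S\subset X_k(g)$. Hence the image contains all the functions in (c), and in particular contains $\operatorname{Pol}_k(g)$.

For the reverse inclusion, note that the cells of $O_J$ of least dimension are indexed by the bases $S\subset J$. Their classes therefore generate $\bar H_k(O_J)$. For a basis $S$ we have $X^S\cong\Lambda\times T^S$, where
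$$T=\{(y,m):m\ge0,\ ym=0\}$$
is a tripod. The indicator of $y>0$ is represented by the line in $T$ formed by the legs $y\ge0,\ m=0$ and $y=0,\ m\ge0$. Taking products,

$$\prod_{\psi\in S}x_\psi\ \text{ restricts in the $k$-th difference to }\ (-1)^k\,[\Lambda\times(0,\infty)^S],\tag{1}$$

where the cell is oriented by $\mathcal H\cong\Lambda\times\mathbb R^S$. By induction on $k$, monomials of degree at most $k$ generate $\bar H_n(X_k(g))$. This proves (b) and (c). ∎

*Proof of Theorem 3.1.* Put $r=(n-1)/2$. We first show that the curves with infinite $D(g)$ have codimension at least $r$. By (I), the tuples $(g,\psi_1,\dots,\psi_r)$ with independent $\psi_a\in D(g)$ form a set of dimension at most $\dim\mathcal B$. If $D(g)$ is infinite, it contains an arc. The span of finitely many $\ell_\psi$ contains only finitely many others, so the fibre over such a $g$ has dimension at least $r$. The codimension bound follows.

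By Hardt's triviality theorem and semialgebraic triangulation [BCR, Ch. 9], $\mathcal B$ has a finite decomposition into open simplices over each of which $X_d\to\mathcal B$ is trivial, compatibly with $U,X_0,\dots,X_d$. The decomposition can be chosen to refine any given finite semialgebraic partition. In particular we may assume that $D(g)$ is finite on all cells of codimension less than $r$.

The fibres of $X_d$ have dimension at most $n+3q$. So the part of $X_d$ over the cells of codimension at least $r$ is closed and has dimension at most $N+3q-r\le N-i-3$. Removing it changes none of the groups in question.

Let $c$ be a remaining cell, of codimension $j$. Its trivialisation can be taken to be the identity over any chosen $g\in c$. By Lemma 3.2, the homology of each of
$$U|_c,\qquad X_k|_c,\qquad (X_k\setminus X_{k-1})|_c$$
is concentrated in degree $N-j$. The first group consists of all locally constant functions on $U|_c$. The second injects into it, with image the functions lying fibrewise in $\operatorname{Pol}_k$. The third is the quotient of the second by its analogue for $k-1$.

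Now filter $U$, $X_k$ and $X_k\setminus X_{k-1}$ by the preimages of the skeleta of $\mathcal B$. Each of the three spectral sequences has a single nonzero row, so that row computes the homology. For $U$, the row is the complex of diagram cochains subordinate to the decomposition. Restriction to an open subset induces a map of spectral sequences. Hence the row for $X_k$ is the subcomplex of crossing degree at most $k$, and the row for $X_k\setminus X_{k-1}$ is the corresponding quotient complex. Passing to the limit over refinements proves the theorem. ∎

## 4. Proof of Theorem 2

### The chain of a diagram

A *diagram* $A$ has leaves $1,\dots,\nu$ and $d$ pairs of leaves $a\le b$, each with a sign $\epsilon_{ab}$. The pairs must be independent and must cover the leaves. A signed pair with $a<b$ is an arrow, whose sign records which end is higher. A pair with $a=b$ is a *star*. The degree of $A$ is $i=2d-\nu$. The diagrams without stars are exactly Mortier's tree diagrams.

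Identify the plane with ℂ, and put
$$M_A=\{(g,t)\in\mathcal B\times\mathbb R^\nu:\ t_1<\dots<t_\nu,\ \ \ell_{(t_a,t_b)}(g)=0\text{ for all pairs of }A\}.$$
By (I), this is a complex affine bundle over an open simplex, of total dimension $\dim\mathcal B-i$. Orient it by the complex structure and $dt_1\wedge\dots\wedge dt_\nu$. By (P), its closure $\bar M_A$ is proper over $\mathcal B$.

Let $w_A$ be the indicator of the conditions $\epsilon_{ab}\,\ell_{(t_a,t_b)}(h)>0$. On $\bar M_A$ every pair $(t_a,t_b)$ lies in $D(g)$. So $w_A$ is locally constant on the part of $\bar M_A\times\mathcal H$ lying over $U$. Define $Z_A$ to be the push-forward to $U$ of $w_A\,[M_A\times\mathcal H]$.

Let $A_j$ be obtained by identifying the leaves $j$ and $j+1$. Put $A_j=0$ if the $d$ pairs become dependent.

**Lemma 4.1.** We have $Z_A\in C^i_d$, and
$$\partial Z_A\equiv\sum_{j=1}^{\nu-1}(-1)^{j+1}Z_{A_j}\pmod{C^{i+1}_{d-1}}.$$

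*Proof.* Choose a decomposition of $\mathcal B$ over which $M_A$ is trivial. Over a cell of codimension $i$, the set $M_A$ consists of finitely many sheets. Each contributes, up to sign, a product of $d$ factors $x_\psi$ or $1-x_\psi$. So $Z_A\in C_d^i$.

Since $w_A$ is locally constant and the projection is proper, $\partial Z_A$ is the push-forward of $w_A\,[\partial M_A\times\mathcal H]$. Here $\partial M_A$ is the semialgebraic boundary chain, which we split into two parts.

Consider first the open subset of $\{t_1\le\dots\le t_\nu\}$ where the $d$ pairs remain independent. There the equations still define a complex affine bundle. So this part of $\partial M_A$ consists of the facets $M_{A_j}$, with signs $(-1)^{j+1}$.

On the rest of $\partial M_A$ the pairs have rank at most $d-1$. By Lemma 3.2(c), this part contributes an element of $C_{d-1}^{i+1}$. ∎

The argument requires no classification of the ways in which a diagram can degenerate.

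### Comparison with Mortier's signs

Let $A$ have no stars. Its *polygons* are the vertex sets of its trees, ordered by their least elements. They form the leaf diagram $L$. For sets of leaves $X,Y$, let $\langle X,Y\rangle$ be the number of pairs $(x,y)\in X\times Y$ with $x<y$. Put
$$\kappa(L)=\sum_{P<Q}\langle P,Q\rangle+\sum_P\binom{|P|-1}2,\qquad \eta(A)=(-1)^{\kappa(L)}\prod_P\chi(P).$$
Here $\chi$ is Mortier's consistency sign. It records the direction of the arrow if $|P|=2$, and is $1$ otherwise. Similar changes of sign occur in [BL, M3]. Extend $Z(A)=\eta(A)Z_A$ linearly.

**Lemma 4.2.**

(a) $\tilde\delta A=\sum_j(-1)^{j+1}\eta(A)\eta(A_j)A_j$, summed over those $j$ for which $j$ and $j+1$ lie in different polygons.

(b) $\{\alpha,\cdot\}$ is intersection with $Z(\alpha)$, up to a sign depending only on the degree.

*Proof.* (a) Let the edge $e$ between $j$ and $j+1$ have ends $a\in P$ and $b\in Q$, where $P<Q$. Put $p=|P|$ and $p'=|Q|$, and let $T$ range over the other polygons. We compute exponents of $-1$ modulo 2, using the definitions in [M1, §1].

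- The linking number contributes $\langle P,Q\rangle+p\langle a,Q\rangle+p'\langle P,b\rangle+pp'\langle a,b\rangle$.
- The two even indices contribute $(p+1)\langle a,Q\rangle+(p'+1)\langle b,P\rangle$.
- The odd consistency contributes $pp'(\langle a,b\rangle+1)$.

So the local sign has exponent
$$\langle P,Q\rangle+\langle a,Q\rangle+\langle b,P\rangle=\langle P,Q\rangle+1+\#\{y\in P\cup Q:y>j+1\}.$$
The global sign has exponent
$$pp'+p'\sum_{P<T<Q}|T|+\sum_{T>P}|T|.$$
The merged polygon takes the place of $P$ in the order, so $\kappa(L)+\kappa(L_j)$ is congruent to
$$\langle P,Q\rangle+\#\{y\notin P\cup Q:y>j+1\}+\sum_{T<P}|T|+p'\sum_{P<T<Q}|T|+(p+1)(p'+1).$$
The three displayed expressions add up to $j+1$ modulo 2. Therefore
$$\varepsilon_L(e)=(-1)^{j+1+\kappa(L)+\kappa(L_j)}.\tag{2}$$
The coefficient of $A_j$ in $\tilde\delta A$ is by definition $\chi(P)\chi(Q)\varepsilon_L(e)$. This gives (a).

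(b) Let $w(P)$ denote the writhe if $|P|=2$, and $1$ otherwise. Choose the orientation of the plane so that, at a crossing $s<t$, the sign $\chi w$ is that of the Jacobian of $(s,t)\mapsto g(s)-g(t)$. The manifold $M_A$ depends only on $L$, so we write $M_L$. Orient the stratum of a germ $\gamma$ with leaf diagram $L$ by
$$o_\gamma=(-1)^{\kappa(L)}\prod_P\chi w(P)\cdot[M_L\times\mathcal H].$$

Forgetting a two-leaved polygon $P$ that encloses $m$ leaves is a local diffeomorphism of degree $(-1)^m\chi w(P)$. It also changes $\kappa$ by $m$ modulo 2. So it preserves $o_\gamma$. In particular, $o_\gamma$ is the ambient orientation in codimension 0.

Consider a splitting of $\gamma$ with preferred edge $e$ between $P$ and $Q$. Forget the additional two-leaved polygons created by the splitting, which changes neither its orientation nor $\varepsilon(e)$. Then $\gamma$ is a facet $t_j=t_{j+1}$. By (2), the incidence number is $\chi w(P)\chi w(Q)\varepsilon(e)$.

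These incidence numbers are the ones that determine Mortier's co-orientations by induction on codimension [M1, §2.3]. So his co-orientation corresponds to $o_\gamma$, up to a sign depending on the codimension. His pairing weights each occurrence of $A$ by $\prod_Pw(P)$, and $\prod_Pw(P)\,o_\gamma=\eta(A)[M_A\times\mathcal H]$. ∎

### Proof of part 1

By Lemmas 4.1 and 4.2, the cochain $\{\alpha,\cdot\}$ is $\pm Z(\alpha)\in C^i_d$. Suppose it vanishes on boundaries. Evaluating it on small spheres linking the cells of $\partial Z(\alpha)$ shows that $\partial Z(\alpha)=0$. Theorem 3.1 then lifts its class to $V^i_d$. ∎

### Proof of part 2

Suppose that $j$ and $j+1$ lie in the same tree of $A$ and are not joined by an arrow. Identifying them creates a cycle of length at least two, so $A_j=0$. Lemmas 4.1 and 4.2 therefore give
$$\partial Z(\alpha)\equiv Z(\tilde\delta\alpha)=0\pmod{C_{d-1}}.$$
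So $Z(\alpha)$ defines an element of $H^i(C_d/C_{d-1})=E^i_d$. By Theorem 3.1, a correction $z$ exists exactly when this element lifts to $V_d^i$.

Over ℚ, Vassiliev's spectral sequence degenerates at $E_1$ [Mo, Corollary 1.2]. Hence $V^i_d\to E^i_d$ is onto. Two corrections differ by a cocycle in $C_{d-1}$, whose class has order at most $d-1$. ∎

### Proof of part 3

By Theorem 3.1, it suffices to represent each element of $E^i_d$ by a combination of chains $Z_A$. We use Vassiliev's auxiliary filtration [V1] of $W=X_d\setminus X_{d-1}$. Its term $W_\nu$ is the closed subset where the pairs in $\operatorname{supp}\mu$ have at most $\nu$ distinct endpoints.

The set $W_\nu\setminus W_{\nu-1}$ is a disjoint union of products of an open $\nu$-simplex, an affine space of dimension $N-3d$, and a set $O_J$ with $J$ of rank $d$. By the proof of Lemma 3.2, its homology is concentrated in degree $N-2d+\nu$. It is generated by the classes of the closed pieces $W_A$ on which $\operatorname{supp}\mu$ consists of the pairs of a diagram $A$. We give these diagrams positive signs.

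Take $\nu=2d-i$. Then every element of $E_d^i$ comes from a class in $\bar H_{N-i}(W_\nu)$. This class restricts to some $\sum c_A[W_A]$ on $W_\nu\setminus W_{\nu-1}$.

The projection of $W_\nu$ to $\mathcal B$ has codimension at least $i$, and that of $W_{\nu-1}$ has codimension greater than $i$. So the corresponding cocycle of $C_d/C_{d-1}$ is obtained by restricting $\sum c_A[W_A]$ over the cells of codimension $i$. By (1), it equals $\sum\pm c_AZ_A$. ∎

## 5. Proof of Corollary 4

(1) Fix a plane curve with one triple point, and a local co-orientation of its stratum in $\mathcal B$. The contribution of a subdiagram, including the sign of the Reidemeister move, depends only on the over/under data at the triple point and at no more than $d-2$ other crossings. These pairs have rank at most $d$. Apply Lemma 3.2(c) and Theorem 1.

For (2) and (3) we use the following known groups. The entries for $k\le3$ are due to Vassiliev and to Teiblum and Turchin (see [V2, T2]). Those for $k=4$ are from [T2, Tables 2 and 7].

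| $E^1_k$ | $k\le2$ | $k=3$ | $k=4$ |
|---|---|---|---|
| over ℤ | 0 | ℤ | ℤ² |
| over ℤ/2 | 0 | ℤ/2 | (ℤ/2)³ |

(2) The integral 1-dimensional classes of order at most 3 form a cyclic group generated by $v_3^1$. By (1), each of Mortier's two cocycles represents an integer multiple of $v^1_3$. Each takes the value $v_2(K)$ on the Gramain loop $\operatorname{rot}K$, up to the orientation convention for that loop [M1, M2]. Since $v_2=1$ on the trefoil, the multiple is $\pm1$.

(3) By the table, $V^1_4$ has dimension at most 3 over ℚ and at most 4 over ℤ/2. The listed cocycles have at most four arrows, so by (1) their classes have order at most 4. It remains to check independence.

Over ℤ/2 this is [Z, Theorem C]. Over ℚ we use [Z, Theorem B]. The values of $\alpha_3^1,\beta_1,\beta_2$ on $\operatorname{rot}K$ are $v_2(K)$, $0$ and $-v_3(K)$, and $\beta_1$ is a nonzero class. So the three classes are independent. ∎

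## 6. Proof of Theorem 3

The list of degenerations in [M1, §2.2] omits the simultaneous collapse of a rigid configuration containing no triangle. We construct such a configuration using parallel drawings and vertex splitting, two standard tools of rigidity theory [W].

### Step 1: a rigid graph

Given directions $\theta_e\in\mathbb R^2\setminus0$ for the edges of a graph, a *drawing* is a map $p$ from its vertices to $\mathbb R^2$ satisfying
$$\det(p_b-p_a,\theta_e)=0\quad\text{for every edge }e=(a,b).\tag{3}$$

**Lemma 6.1.** There is an oriented graph $G$ with $r$ vertices, $k=2r-3$ edges, girth at least 5 and minimum degree at least 3, with the following property. For some edge $e_*$ and all small $|s|$ there are pairwise non-parallel directions $\theta_e(s)$ and drawings $p(s)$, smooth in $s$, such that:

(a) $p_b(s)-p_a(s)=\lambda_e(s)\theta_e(s)$, where $\lambda_{e_*}(s)=s$ and all other $\lambda_e(s)$ are positive;

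(b) the equations (3) are independent, so every drawing is a translate of a multiple of $p(s)$.

*Proof.* Regular graphs of any degree at least 3 and arbitrarily large girth exist [ES]. Take a 4-regular graph of girth at least 5. Place its vertices generically in the plane and use the resulting edge directions. The equations (3) are dependent, since there are as many equations as unknowns and there are nonzero solutions. Let $G_0$ be the subgraph formed by a minimal dependent set of edges.

After rotating the unknowns by a right angle, (3) is the system of infinitesimal rigidity. By Laman's theorem [L], a set of edges is independent exactly when each nonempty subset $E'$ satisfies $|E'|\le2|V(E')|-3$. So $G_0$ has $2|V(G_0)|-2$ edges.

The dependence $(\omega_e)$ on $G_0$ is unique up to scale, and all its coefficients are nonzero. It says that $\sum_b\omega_{ab}(p_b-p_a)=0$ at each vertex $a$. So all degrees are at least 3. As $G_0$ has at least five vertices, its average degree exceeds 3.

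Split a vertex of degree at least 4 into vertices $u$ and $v$, giving two of its edges to $u$ and the rest to $v$. Add the edge $e_*=(u,v)$. The resulting graph $G$ has the required girth, degrees and number of edges.

Choose a generic direction $\theta_{e_*}$. Leave $u$ at the old position, put $p_v(s)=p_u+s\theta_{e_*}$, and let the other directions follow their edges. This gives (a).

Consider a dependence among the equations for $G$ at $s=0$. Adding its conditions at $u$ and $v$ shows that it restricts to a multiple $c\,\omega$ on $G_0$. The condition at $u$ then reads $cF+c'\theta_{e_*}=0$. Here $F\ne0$, since it is a nontrivial combination of two non-parallel vectors. As $\theta_{e_*}$ is generic, $c=c'=0$. Independence persists for small $s$, giving (b). ∎

### Step 2: the formula

Write a leaf diagram as a word whose letters are its polygons. Its *graph* has the letters as vertices, and one edge for each two consecutive positions. The patterns R-I, R-II and R-III require cycles of lengths 1, 2 and 3 in this graph. So a diagram whose graph has girth at least 4 is R-far.

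Put $m=k+1$. Cut open an Euler circuit of a connected $2m$-regular graph of girth at least 5. This gives a word $\mathsf w$ in which every letter occurs $m$ times. Its graph has girth at least 5, and its first and last letters are at distance at least 4.

Take copies $\mathsf w_0,\dots,\mathsf w_k$ in disjoint alphabets, and call their letters *markers*. List the edges of $G$ as $(a_j,b_j)$, and form the word
$$\mathsf w_0\,a_1b_1\,\mathsf w_1\,a_2b_2\cdots a_kb_k\,\mathsf w_k.$$
Its graph has girth at least 5. Join the successive leaves of each polygon by arrows that require the later leaf to be higher. This defines a tree diagram $A$.

Put $\alpha=\tilde\delta A=\sum_e\pm A_e$. Then $\tilde\delta\alpha=0$. Contracting an edge lowers the girth by at most one, so $\alpha$ is R-far. If there are $M$ markers, its degree is
$$i=M(m-2)+(2k-2r)+1=M(m-2)+k-2.$$

### Step 3: the sphere

We use a fixed height function with positive derivative. Then every plane curve gives a knot, and all height conditions in the $A_e$ hold automatically.

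Choose an immersed long curve $g_0$ with an ordinary $m$-fold point for each marker, an ordinary $k$-fold point at the origin, and otherwise only transverse double points. It should visit these multiple points in the order of our word, each $a_jb_j$ standing for one passage through the origin. Make it straight near these points, with the $j$-th branch at the origin in direction $\theta_{(a_j,b_j)}(0)$.

Deform $g_0$ using three groups of parameters:

- $s$ turns the branches at the origin into the directions $\theta_e(s)$;
- $y\in\mathbb R^{k-2}$ translates, in their normal directions, all but the first two of these branches;
- $z\in\mathbb R^{M(m-2)}$ does the same at each marker point.

A small round ball of parameters has dimension $i+1$. Its boundary $S$ is a null-homotopic $i$-sphere of knots.

Translate $p(0)$ so that the lines of its first two edges pass through the origin. Let $y_*\ne0$ be the vector of offsets of its other lines. Let $x_*$ be the point of $S$ on the ray $\{(0,\tau y_*,0):\tau>0\}$. The curve at $x_*$ contains $A_{e_*}$.

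### Step 4: the count

Suppose a curve $C^1$-close to $g_0$ contains $A_e$. Every polygon has at least three leaves. So it lies near the origin or a marker point, and uses each branch there at most once. No polygon can then have more than $m$ leaves, so $e$ is an edge of $G$.

Since $m>k$, each marker polygon occupies all the branches near a marker point. No other polygon can lie there, because two such branches meet only once. Thus the marker polygons occupy all the marker points. The order of the leaves then forces the leaves $a_j,b_j$ onto the $j$-th branch near the origin. We obtain a placement $p'$ of the vertices of $G$ in which each edge is a forward chord of its branch, and only $e$ has length zero.

Now let a sequence of such curves, with the same $e$, converge to the curve at $(s,y,z)\in S$. Then $z=0$. Translate and rescale the placements to have diameter one, and pass to a convergent subsequence. The limit is a nonconstant drawing for $\theta(s)$ in which $e$ has length zero. By Lemma 6.1, $e=e_*$ and $s=0$.

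Without rescaling, any limit of the placements is $\tau p(0)$ with $\tau\ge0$, and so $y=\tau y_*$. Hence the limit point is $x_*$, and the leaves converge to the unique occurrence of $A_{e_*}$ there.

It remains to check transversality at this occurrence. The diagram $A_{e_*}$ imposes $2d$ real equations on the $(i+1)+(2d-i)$ variables $(s,y,z,t)$. We compute the kernel of their differential.

The marker equations force $\dot z=0$ and fix the marker leaves. By Lemma 6.1(b), the equations (3) cut out transversally the manifold of pairs $(s,\ \tau p(s)+c)$, with $c\in\mathbb R^2$. On it we have $p'_v-p'_u=\tau s\,\theta_{e_*}$. Since $\tau>0$, the linearisation of $p'_u=p'_v$ forces $\dot s=0$. The first two branches force $\dot c=0$, and then $\dot\tau$ determines $\dot y$ and $\dot t$.

So the kernel is one-dimensional and tangent to the ray, which is transverse to $S$. The occurrence at $x_*$ is therefore a nondegenerate solution on $S$.

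Consequently, for every generic sphere $S'$ sufficiently close to $S$, all occurrences of terms of $\alpha$ lie near this one, and their signed count is its local degree. Thus $\{\alpha,S'\}=\pm1$, although $S'$ is null-homotopic.

The example also lives in $\Gamma$ for large $n$. Arrange that the curves equal $(t,t)$ for $|t|\ge\frac12$ and otherwise have first coordinate in $(-\frac12,\frac12)$. Approximate the family on $[-2,2]$ by polynomials, and add $t^n$ to each coordinate. For large odd $n$ the change is small on $[-\frac34,\frac34]$, and the tails are monotone and create no crossings. ∎
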